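\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Leggett-type inequalities whose quantum violation grows with the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing tests of Leggett's nonlocal realistic model require a visibility above $\sqrt3/2\approx0.866$, however many particles are used. We derive $N$-partite Leggett-type inequalities without this limitation. For Greenberger--Horne--Zeilinger (GHZ) states, the visibility required by an inequality with four settings per party tends to $0.677$ as $N$ grows. For a family of cluster states, a visibility of $0.783$ suffices at $N=4$, and the critical visibility is at most $24\cdot2^{-N/2}$ in general. Explicit Leggett models show that this exponent is optimal among all $N$-qubit states and all inequalities, and that the best threshold with $m\le2^{N/2}$ settings per party is of order $1/m$. We also prove that every entangled pure state of $N$ qubits contradicts the model, and that the critical visibility of the singlet is exactly $(2+\sqrt2)/4$.
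\end{abstract}

\section{Introduction}

Realism holds that physical systems possess their properties whether or not they are measured. Following Einstein, Podolsky and Rosen \cite{EPR}, Bell showed that local realistic theories disagree with quantum mechanics \cite{Bell}. The disagreement occurs for every entangled pure state \cite{Gisin,PR,Yu}, and it can grow exponentially with the number of particles \cite{Mermin}.

In 2003, Leggett considered theories in which the correlations may be nonlocal but each photon has a definite polarization \cite{Leggett}. These theories also obey inequalities, which have been violated experimentally \cite{Groeblacher,Branciard08}. The strength of such a test is measured by the visibility $V$ it requires when the state is mixed with white noise. For the singlet, Branciard et al.\ obtained $V>0.943$ with few settings and $V>\sqrt3/2$ in the limit of many \cite{Branciard08}. Branciard later constructed a Leggett model for $V\le(2+\sqrt2)/4\approx0.854$ and left the remaining interval open \cite{Branciard13}.

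Less is known for partially entangled states. Yang and Shi recently showed that a two-qubit pure state violates the two-plane Leggett inequality only if its concurrence exceeds $0.896$. They asked whether the other pure states admit a Leggett model \cite{YangShi}.

Multipartite inequalities were first given by Deng et al.\ \cite{Deng}. Their GHZ value is $2\sqrt{10}$ against a bound of $6$ for every $N$, which requires $V>0.943$. They pointed out this lack of scaling and posed the problem of finding stronger inequalities with few settings. Khan, Yang and Qiao reported the larger value $2(\sqrt5+1)$ \cite{Khan}, which corresponds to $V>0.899$ (Appendix~\ref{app:compare}). Combining Ref.~\cite{Deng} with the many settings of Ref.~\cite{Branciard08} gives $\sqrt3/2$ again. To our knowledge, no lower threshold has been established for any state of qubits.

Here we show that the threshold can be exponentially small in $N$, and we determine the optimal exponent. We also go below $\sqrt3/2$ for large GHZ states with four settings per party, and we answer the questions of Refs.~\cite{Branciard13,YangShi}.

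Several of our tools are borrowed. Chained Bell expressions \cite{BC} bound the marginals of no-signaling models \cite{BKP,CR}, and they have been applied to the bipartite Leggett model \cite{Stuart,Sheng}. Conditioning two parties on the outcomes of the others goes back to Popescu and Rohrlich \cite{PR}. It has been used to show that multipartite Bell nonlocality can be maximal \cite{Almeida} and very resistant to noise \cite{Sen,Laskowski}. We also use Hardy's ladder \cite{Boschi} and a construction from harmonic analysis \cite{Fournier}.

Section~2 states the model, Sec.~3 derives the inequalities, and Sec.~4 gives their quantum violations. Section~5 concludes. Two geometric estimates and the explicit models are in the Supplementary Material.

\section{Multiparty Leggett Model}

We use the model of Refs.~\cite{Deng,Khan}. Party $i$ measures $\vec\sigma\cdot\vec n_i$ and obtains $x_i=\pm1$. Measuring along $-\vec n_i$ means measuring along $\vec n_i$ and reversing the outcome, and does not count as a new setting. With $x=(x_1,\dots,x_N)$ and $\mathcal X=(\vec n_1,\dots,\vec n_N)$, a Leggett model is a decomposition
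\begin{align}
\cP(x|\mathcal X)=\int d\lambda\,\rho(\lambda)\,\cP_\lambda(x|\mathcal X)
\end{align}
into probability distributions with two properties. First, each $\cP_\lambda$ is no-signaling: the outcome distribution of any subset of parties is independent of the settings of the others. Second, $\lambda$ specifies unit vectors $\vec u_1,\dots,\vec u_N$ for which Malus' law holds,
\begin{align}
\langle x_i\rangle_\lambda=\vec u_i\cdot\vec n_i .
\end{align}
The distributions with a Leggett model form a convex set, which contains the statistics of all fully separable states.

The size of a violation changes when a constant is moved across an inequality, so we compare visibilities. For an $N$-qubit state $\varrho$, let
\begin{align}
\varrho_V=V\varrho+(1-V)\,\mathbb I/2^N,\qquad 0\le V\le1 .
\end{align}
The critical visibility $V_c(\varrho)$ is the supremum of those $V$ for which a Leggett model reproduces all local projective measurements on $\varrho_V$. We define $V_c^{(m)}(\varrho)\ge V_c(\varrho)$ in the same way, requiring only a model for each choice of at most $m$ settings per party.

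\section{Derivation of $N$-partite Leggett-type Inequalities}

We repeatedly use the fact that any two random signs $x,y$ satisfy
\begin{align}
|\langle x\rangle-\langle y\rangle|\le1-\langle xy\rangle .
\label{eq:basic}
\end{align}

\subsection{A correlation inequality with four settings}

Let $N\ge4$. In each run, choose a party $i$ and a sign uniformly at random, and let party $i$ measure along
\begin{align}
\vec a_\pm=\big(\sqrt{2/3},\;0,\;\pm\sqrt{1/3}\big).
\end{align}
Choose also a uniformly random subset $Y$ of even size among the other parties. As in Mermin's test \cite{Mermin}, those in $Y$ measure $\sigma_y$ and the rest measure $\sigma_x$. Define
\begin{align}
s=(-1)^{|Y|/2}x_1x_2\cdots x_N,\qquad \cL_{\rm cor}=\langle s\rangle ,
\end{align}
where the average includes the choice of settings. Thus $\cL_{\rm cor}$ is a signed mean of $N$-party correlation functions.

Fix $\lambda$. Let $\E_i$ be the expectation given $\lambda$ and $i$, and put $d_i=1-\E_i[s]\ge0$. By no-signaling, the mean of $sx_i$ is the same for $\vec a_+$ and $\vec a_-$. Applying Eq.~\eqref{eq:basic} to $x_i$ and $sx_i$ for both settings gives $|\vec u_i\cdot(\vec a_+-\vec a_-)|\le2d_i$, that is,
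\begin{align}
|u_{i,z}|\le\sqrt3\,d_i .
\label{eq:uz}
\end{align}
This is the argument of Refs.~\cite{Branciard08,Deng}. The new step is to show that the same number $d_i$ also bounds the equatorial polarization of almost all the other parties.

For $j\ne i$, let $z_j=\mathrm i\,x_j$ if $j\in Y$ and $z_j=x_j$ otherwise. Then $s=x_i\prod_{j\ne i}z_j$, and the sign $\chi_j=z_j^2$ depends only on the setting. Let $j,l\neq i$ be distinct, and let $F$ be any function of the $z_k$ with $k\ne i,j,l$. Then
\begin{align}
\E_i[s\,z_j\bar z_l\,F]=\E_i\Big[\chi_j\,x_i\,F\prod_{k\ne i,j,l}z_k\Big]=0 .
\label{eq:null}
\end{align}
Indeed, given the settings of all parties other than $j$ and $l$, the sign $\chi_j$ is uniformly random. By no-signaling, it is independent of the outcomes of those parties.

Put $A_j=\E_i[sz_j]$ and $B_j=\E_i[s\chi_j]$. We claim that
\begin{align}
\sum_{j\ne i}|A_j|^2\le \mathrm e,\qquad\sum_{j\ne i}B_j^2\le1 .
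\label{eq:paley}
\end{align}
The second bound is Bessel's inequality, since the $\chi_j$ are orthonormal. For the first we adapt a construction used to prove Paley's inequality for Fourier coefficients \cite{Fournier}. Take complex numbers $c_j$ with $\sum_j|c_j|^2=1$, and form the ordered product
\begin{align}
\prod_{j\ne i}\begin{pmatrix}1&c_jz_j\\-\bar c_j\bar z_j&1\end{pmatrix}.
\end{align}
Each factor is $\sqrt{1+|c_j|^2}$ times a unitary matrix, so the upper right entry of the product has modulus at most $\sqrt{\mathrm e}$. This entry equals $\sum_jc_jz_j$ plus monomials with distinct indices, each containing a factor $z_j\bar z_l$. When we multiply by $s$ and average, these monomials vanish by Eq.~\eqref{eq:null}. Hence $|\sum_jc_jA_j|\le\sqrt{\mathrm e}$ for all such $c_j$, which proves the claim.

Malus' law now gives
\begin{align}
u_{j,x}+\mathrm i\,u_{j,y}=2\E_i[z_j]=2\E_i[(1-s)z_j]+2A_j .
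\end{align}
We have $1-s\ge0$, $|2\,\mathrm{Re}\,z_j|=1+\chi_j$ and $|2\,\mathrm{Im}\,z_j|=1-\chi_j$. The real and imaginary parts of $2\E_i[(1-s)z_j]$ therefore have modulus at most $d_i+|B_j|$, and
\begin{align}
\sqrt{u_{j,x}^2+u_{j,y}^2}\le\sqrt2\,d_i+\eta_j,\qquad\eta_j=\sqrt2|B_j|+2|A_j| .
\label{eq:uperp}
\end{align}

Take $i$ to be a party with the smallest $d_i$. Equation~\eqref{eq:uperp}, together with Eq.~\eqref{eq:uz} for party $j$, yields $1=|\vec u_j|\le\sqrt5\,d_j+\eta_j$ for all $j\ne i$. We sum over $j$ and use Eq.~\eqref{eq:paley} and the Cauchy--Schwarz inequality:
\begin{align}
\sqrt5\sum_{j=1}^Nd_j\ge N-1-(\sqrt2+2\sqrt{\mathrm e})\sqrt{N-1}\ge N-5\sqrt N .
\end{align}
The last step is Cauchy--Schwarz again, with $1+(\sqrt2+2\sqrt{\mathrm e})^2<25$. Averaging over $\lambda$ gives our first inequality,
\begin{align}
\cL_{\rm cor}\le1-\frac1{\sqrt5}+\sqrt{\frac5N}\,.
\label{eq:cor}
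\end{align}

\subsection{Heralded chain inequalities}

Call the first two parties Alice and Bob, and write $\vec u=\vec u_1$. Each of the other parties now uses one fixed setting, and we call their outcome string $h$ the herald. By no-signaling, the probabilities $\cP_\lambda(h)$ and
\begin{align}
f(\vec a,h)=\cP_\lambda(x_1=+,h|\vec a),\qquad g(\vec b,h)=\cP_\lambda(x_2=+,h|\vec b)
\end{align}
are well defined. They satisfy
\begin{align}
f(\vec a,h)-g(\vec b,h)=\cP_\lambda(+,-,h|\vec a,\vec b)-\cP_\lambda(-,+,h|\vec a,\vec b).
\label{eq:link}
\end{align}

Fix a set $H$ of heralds. A chain consists of directions $\vec a_0,\dots,\vec a_n=-\vec a_0$ spaced by $\pi/n$ along a great circle, and arbitrary directions $\vec b^{\,h}_0,\dots,\vec b^{\,h}_{n-1}$ for each $h\in H$. Its value is
\begin{align}
I=\sum_{h\in H}\sum_{j=0}^{n-1}\Big[\cP(x_1\ne x_2,h|\vec a_j,\vec b^{\,h}_j)+\cP(x_1\ne x_2,h|\vec a_{j+1},\vec b^{\,h}_j)\Big].
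\end{align}
Let $I_\lambda$ be the same expression for $\cP_\lambda$. Let $D_j=\sum_{h\in H}[2f(\vec a_j,h)-\cP_\lambda(h)]$ be the contribution of $H$ to Alice's mean outcome, so that $D_n=-D_0$. Equation~\eqref{eq:link} and the triangle inequality give, for every $j$,
\begin{align}
I_\lambda\ge\frac12\sum_{k=0}^{n-1}|D_{k+1}-D_k|\ge\frac12\big(|D_j-D_0|+|D_j+D_0|\big)\ge|D_j| .
\end{align}
The heralds outside $H$ contribute at most $1-\cP_\lambda(H)$ in modulus to Alice's mean outcome, which is $\vec u\cdot\vec a_j$. Therefore
\begin{align}
\cP_\lambda(H)-I_\lambda\le1-\max_j|\vec u\cdot\vec a_j| .
\label{eq:core}
\end{align}
We eliminate the unknown $\vec u$ in two ways.

First take $n=3$, so that the directions $\pm\vec a_j$ form a hexagon. Since $\vec a_1=\vec a_0+\vec a_2$, we have $\max_j|\vec u\cdot\vec a_j|=\frac12\sum_{j=0}^2|\vec u\cdot\vec a_j|$. Let $\bar I$ be the mean of $I$ over a family of such chains. Suppose that the mean of $|\vec u\cdot\vec a|$ over Alice's settings in the family is at least $\xi$ for every $\vec u$. Then
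\begin{align}
\cL_{\rm hex}\equiv\cP(H)-\bar I\le1-\tfrac32\xi .
\label{eq:hex}
\end{align}
Averaging over all orientations gives $\xi=1/2$. Here and below, such an average is a limit of finite averages, and the convergence is uniform in the polarizations. Ten chains that share only 15 settings of Alice already give $\xi=\frac13\sqrt{1+2/\sqrt5}\approx0.459$ (Appendix~\ref{app:geometry}).

Second, take $K$ chains that start at $\vec a_0=\hat z$ and follow the meridians of azimuth $\pi k/K$, $k=1,\dots,K$. For any $\vec u$, its projection on one of their planes has length at least $\cos(\pi/2K)$. That projection makes an angle of at most $\pi/2n$ with some $\pm\vec a_j$. We apply Eq.~\eqref{eq:core} to this chain, use $I_\lambda\ge0$ for the others, and average over $\lambda$:
\begin{align}
\cL_{\rm grid}\equiv\cP(H)-\sum_{k=1}^KI^{(k)}\le1-\cos\frac{\pi}{2K}\cos\frac{\pi}{2n}\,.
\label{eq:grid}
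\end{align}

\medskip
\noindent\textbf{A note on the herald:} All probabilities above are unconditional joint probabilities, and Bob need not know $h$ when he chooses his setting. Malus' law is \emph{not} assumed for the runs selected by $h$. Imposing it on conditional ensembles defines a more restrictive model, which for two parties reduces to separability \cite{Navascues,Branciard13}. Without that assumption, a rare herald is constrained only when a setting lies close to $\pm\vec u$. This is why Eq.~\eqref{eq:grid} uses a fine grid.

\subsection{A heralded ladder inequality}

Fix one herald $h$. A ladder starting at $\vec a$ consists of arbitrary directions $\vec a_0=\vec a,\vec a_1,\dots,\vec a_n=\hat z$ and $\vec b_0,\dots,\vec b_{n-1}$. Its value is
\begin{align}
J(\vec a)=\sum_{j=0}^{n-1}\Big[\cP(+,-,h|\vec a_j,\vec b_j)+\cP(-,+,h|\vec a_{j+1},\vec b_j)\Big].
\label{eq:J}
\end{align}
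For fixed $\lambda$, Eq.~\eqref{eq:link} shows that the $j$th bracket is at least $f(\vec a_j,h)-f(\vec a_{j+1},h)$. Summing over $j$ and using Malus' law,
\begin{align}
J_\lambda(\vec a)&\ge\cP_\lambda(x_1=-,h|\hat z)-\cP_\lambda(x_1=-,h|\vec a)\notag\\
&\ge\cP_\lambda(x_1=-,h|\hat z)-\tfrac12(1-\vec u\cdot\vec a).
\end{align}
Given $\delta>0$, let $\mathcal A$ be a finite set of directions such that every $\vec u$ has $\frac12(1-\vec u\cdot\vec a)\le\delta$ for some $\vec a\in\mathcal A$. Since each $J_\lambda$ is nonnegative, we obtain
\begin{align}
\cL_{\rm lad}\equiv\cP(x_1=-,h|\hat z)-\sum_{\vec a\in\mathcal A}J(\vec a)\le\delta .
\label{eq:lad}
\end{align}

\subsection{A two-party inequality}

For $N=2$, let $\bar{\mathcal C}(\theta)$ be the mean of $\langle x_1x_2\rangle$ over all orientations of a pair $\vec a,\vec b$ enclosing an angle $\theta\le\pi/4$. Appendix~\ref{app:geometry} shows that, for any unit vectors $\vec u,\vec v$, the mean of $|\vec u\cdot\vec a-\vec v\cdot\vec b|$ is at least $\sin(\theta/2)$. Applying Eq.~\eqref{eq:basic} to $x_1$ and $\pm x_2$, with $\vec v=\pm\vec u_2$, gives
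\begin{align}
|\bar{\mathcal C}(\theta)|\le1-\sin(\theta/2).
\label{eq:two}
\end{align}

\section{Quantum Violations}

\subsection{GHZ states}

Let $|\mathrm{GHZ}_N\rangle=(|0\rangle^{\otimes N}+|1\rangle^{\otimes N})/\sqrt2$. Whenever at least one setting is equatorial, its $N$-party correlation function is
\begin{align}
\Gamma(\mathcal X)=\mathrm{Re}\prod_{j=1}^N(n_{j,x}+\mathrm i\,n_{j,y}).
\label{eq:Gamma}
\end{align}
At visibility $V$ this gives $\cL_{\rm cor}=\sqrt{2/3}\,V$. By Eq.~\eqref{eq:cor},
\begin{align}
V_c^{(4)}(\mathrm{GHZ}_N)\le\sqrt{\frac32}\left(1-\frac1{\sqrt5}+\sqrt{\frac5N}\right)\approx0.677+\frac{2.74}{\sqrt N}\,.
\label{eq:ghz}
\end{align}
The bound is below $\sqrt3/2$ for $N\ge210$. In contrast to the Bell case, the GHZ threshold cannot tend to zero: Appendix~\ref{app:models} proves that $V_c(\mathrm{GHZ}_N)\ge1/40$ for all $N$. An unbounded gain requires other states.

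\subsection{Cluster and W states}

Suppose that, without noise, the heralds in $H$ have total probability $q$ and each leaves Alice and Bob maximally entangled. Their conditional correlation is then $\vec a\cdot O_h\vec b$ with $O_h$ orthogonal. Choose $O_h\vec b^{\,h}_j$ to bisect $\vec a_j$ and $\vec a_{j+1}$. At visibility $V$,
\begin{align}
\cP(H)=qV+\nu,\qquad I=n\Big[qV\Big(1-\cos\frac{\pi}{2n}\Big)+\nu\Big],\qquad\nu=(1-V)\frac{|H|}{2^{N-2}} .
\label{eq:quantum}
\end{align}
The noise thus enters only through the fraction of heralds that are accepted.

For $N\ge3$, with $|\Phi^\pm\rangle=(|00\rangle\pm|11\rangle)/\sqrt2$, consider the genuinely multipartite entangled states
\begin{align}
|\mathrm{Cl}_N\rangle=\frac1{\sqrt2}\Big(|\Phi^+\rangle|0\rangle^{\otimes(N-2)}+|\Phi^-\rangle|1\rangle^{\otimes(N-2)}\Big).
\end{align}
Up to local unitaries, $\mathrm{Cl}_3$ is the tripartite GHZ state and $\mathrm{Cl}_4$ is the four-qubit cluster state. Let the last $N-2$ parties measure $\sigma_z$, and let $H$ consist of the two constant strings, so that $q=1$. Then $\cL_{\rm hex}=(\frac{3\sqrt3}2-2)V-2\nu$, and Eq.~\eqref{eq:hex} is violated when
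\begin{align}
V>\frac{1-\frac32\xi+2^{4-N}}{\frac{3\sqrt3}2-2+2^{4-N}}\,.
\label{eq:hexV}
\end{align}
Table~\ref{tab} lists the values. Four qubits already give a threshold below $\sqrt3/2$ with finitely many settings.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
&$N=3$ (GHZ)&$N=4$&$N=5$&$N=6$\\
\hline
15 settings for Alice&0.890&0.821&0.740&0.663\\
All orientations&0.867&0.783&0.684&0.590\\
\hline
\end{tabular}
\caption{Visibilities at which $\mathrm{Cl}_N$ violates Eq.~\eqref{eq:hex}, obtained by rounding Eq.~\eqref{eq:hexV} upward.}
\label{tab}
\end{table}

For large $N$ we use Eq.~\eqref{eq:grid} with $n=4K$. Alice has at most $4K^2$ settings. So has Bob, because the matrices $O_h=\mathrm{diag}(\pm1,\mp1,1)$ permute the bisectors up to sign. Using $1-\cos t\le t^2/2$, the right side of Eq.~\eqref{eq:grid} is at most $17\pi^2/(128K^2)$, while Eq.~\eqref{eq:quantum} gives
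\begin{align}
\cL_{\rm grid}\ge\Big(1-\frac{\pi^2}{32}\Big)qV-4K^2\nu .
\end{align}
For $|H|\le2$ there is therefore a violation whenever
\begin{align}
qV>\frac2{K^2}+\frac{48K^2}{2^N}\,.
\label{eq:gridV}
\end{align}

Let $M=\min\{m,2^{N/2}\}$. If $M\ge16$, take $K=\lfloor\sqrt M/2\rfloor$, so that $M/9\le K^2\le M/4$. The right side of Eq.~\eqref{eq:gridV} is convex in $K^2$ and is smaller than $24/M$ at both ends of this interval. Hence $V_c^{(m)}(\mathrm{Cl}_N)\le24/M$, and this bound is trivial for $M<16$.

In the other direction, Appendix~\ref{app:models} constructs two Leggett models that apply to every $N$-qubit state. Combining them with the last bound gives our main result. \emph{For all $N\ge3$,}
\begin{subequations}
\label{eq:main}
\begin{align}
\frac1{(N+1)2^{N/2}+2N+1}&\le\inf_\varrho V_c(\varrho)\le V_c(\mathrm{Cl}_N)\le\frac{24}{2^{N/2}}\,,\label{eq:mainA}\\
\frac1{2m+1}&\le\inf_\varrho V_c^{(m)}(\varrho)\le V_c^{(m)}(\mathrm{Cl}_N)\le\frac{24}m\qquad(1\le m\le2^{N/2}).\label{eq:mainB}
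\end{align}
\end{subequations}
No state and no inequality can improve the exponent $N/2$. Moreover, a threshold that tends to zero requires an unbounded number of settings.

The W state, the equal superposition of all strings with a single $1$, is treated in the same way. The herald $0\cdots0$ leaves a maximally entangled pair with $q=2/N$, so Eq.~\eqref{eq:gridV} gives $V_c(\mathrm W_N)\le12N\,2^{-N/2}$.

\subsection{Arbitrary entangled pure states}

Let $|\psi\rangle$ be an entangled pure state of $N\ge2$ qubits. We first need a herald that leaves two qubits entangled. Its existence is known \cite{PR,GG}, and we include a short proof. After relabeling, $|\psi\rangle=|0\rangle|\phi_0\rangle+|1\rangle|\phi_1\rangle$ with $\phi_0,\phi_1$ linearly independent. The polynomials
\begin{align}
F_k(t_2,\dots,t_N)=\Big[\bigotimes_{j=2}^N\big(\langle0|+t_j\langle1|\big)\Big]|\phi_k\rangle,\qquad k=0,1,
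\end{align}
are then linearly independent, so $F_1/F_0$ is not constant. Hence $F_0\partial_jF_1-F_1\partial_jF_0\ne0$ at some point and for some $j$, say $j=2$. This expression is the determinant of the coefficient matrix of qubits 1 and 2 after the others are projected as specified by $t_3,\dots,t_N$.

Thus some herald $h$ of probability $p>0$ leaves, in suitable local bases, the state $\cos\gamma|00\rangle+\sin\gamma|11\rangle$ with $0<\gamma\le\pi/4$. Put $T=\mathrm{diag}(\cos\gamma,\sin\gamma)$, and build each ladder as follows.

Given $\vec a_j$, choose $|\vec b_j\rangle\propto T|\vec a_j\rangle^*$. This is Bob's state when Alice obtains $+$, so the first term in Eq.~\eqref{eq:J} vanishes. When Bob obtains $+$, Alice's state is proportional to $T^2|\vec a_j\rangle$. Its polar angle $\vartheta$ does not exceed that of $\vec a_j$, because $\tan\gamma\le1$. Choose $\vec a_{j+1}$ on the same meridian, with polar angle $\max\{0,\vartheta-\pi/n\}$. The second term in Eq.~\eqref{eq:J} is then at most $p\sin^2(\pi/2n)$, and $n$ steps lead to $\vec a_n=\hat z$. Consequently
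\begin{align}
\cL_{\rm lad}\ge p\sin^2\gamma-\frac{p\,\pi^2|\mathcal A|}{4n}\,.
\end{align}
Taking $\delta=\frac12p\sin^2\gamma$ and then $n>\pi^2|\mathcal A|/(2\sin^2\gamma)$ violates Eq.~\eqref{eq:lad} with finitely many settings.

We conclude that \emph{a pure $N$-qubit state admits a Leggett model if and only if it is a product state}. For $N=2$ this answers the question of Ref.~\cite{YangShi} in the negative. The concurrence threshold found there is a property of the particular inequality.

\subsection{The singlet}

The noisy singlet has $|\bar{\mathcal C}(\theta)|=V\cos\theta$. Choose $\sin(\theta/2)=1-1/\sqrt2$, so that $\theta\approx34^\circ$ and $\cos\theta=2\sqrt2-2$. Equation~\eqref{eq:two} is then violated for all $V>(2+\sqrt2)/4$. For $V\le(2+\sqrt2)/4$, Branciard's Leggett model reproduces all projective measurements on this state \cite{Branciard13}. His model is therefore optimal:
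\begin{align}
V_c(\text{singlet})=\frac{2+\sqrt2}4\,.
\end{align}

\section{Conclusions}

The conflict between quantum theory and Leggett's model occurs for every entangled pure state of qubits, and it can grow exponentially with their number. The smallest critical visibility of $N$ qubits is $2^{-N/2}$ up to a factor of order $N$. With $m\le2^{N/2}$ settings per party it is $1/m$ up to a constant factor. A finite test on the four-qubit cluster state already tolerates more white noise than any possible test on the singlet.

These thresholds concern global white noise, and we have not analyzed local noise or detector losses. The factor of order $N$ in Eq.~\eqref{eq:mainA} remains to be closed. The exact GHZ thresholds are also unknown. In particular, we have not gone below $\sqrt3/2$ for the tripartite GHZ state.

\appendix
\section*{Supplementary Material}

\section{Two Geometric Estimates}
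\label{app:geometry}

\subsection{The 15 settings}

Let $\tau=(1+\sqrt5)/2$. The 15 twofold axes of an icosahedron are the three coordinate axes and the cyclic permutations of $\frac12(\tau,\pm1,\pm\tau^{-1})$. The plane orthogonal to each of the ten threefold axes contains three of them, spaced by $\pi/3$. This gives ten chains, and each twofold axis belongs to two of them.

The function $\Sigma(\vec u)=\sum_{\vec a}|\vec u\cdot\vec a|$, summed over the 15 axes, is linear on each cone cut out by the mirror planes $\vec u\cdot\vec a=0$. Each cone is spanned by unit vectors along a twofold, a threefold and a fivefold axis. A unit vector in the cone is a nonnegative combination of these, with coefficients summing to at least 1. The minimum of $\Sigma$ on the sphere is therefore attained on a symmetry axis. Along $(1,0,0)$, $(1,1,1)$ and $(0,1,\tau)$ the values are
\begin{align}
1+4\tau\approx7.47,\qquad\frac{3+6\tau}{\sqrt3}\approx7.34,\qquad\frac{5\tau^2}{\sqrt{1+\tau^2}}=5\sqrt{1+\frac2{\sqrt5}}\approx6.88 .
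\end{align}
Dividing the last by 15 gives the stated $\xi$.

\subsection{The two-party average}

Write $\vec a,\vec b=\cos\frac\theta2\,\vec w\pm\sin\frac\theta2\,\vec e$, where $(\vec e,\vec w)$ is a uniformly random orthonormal pair. The vectors $\vec u+\vec v$ and $\vec u-\vec v$ are orthogonal, so we may place them along the $x$ and $y$ axes. Then
\begin{align}
\vec u\cdot\vec a-\vec v\cdot\vec b=\alpha e_x+\beta w_y,\qquad\alpha=|\vec u+\vec v|\sin\tfrac\theta2,\quad\beta=|\vec u-\vec v|\cos\tfrac\theta2 .
\end{align}
Given $\vec e$, the mean of $|w_y|$ is $\frac2\pi(1-e_y^2)^{1/2}$. Given $e_x$, we have $e_y=(1-e_x^2)^{1/2}\cos\varphi$ with $\varphi$ uniform, so $(1-e_y^2)^{1/2}\ge|\sin\varphi|$. The mean of $|w_y|$ given $e_x$ is thus at least $\mu=4/\pi^2$.

The variable $|e_x|$ is uniform on $[0,1]$. The symmetry $\vec w\to-\vec w$ and Jensen's inequality give
\begin{align}
\E|\alpha e_x+\beta w_y|&=\E\max\{\alpha|e_x|,\beta|w_y|\}\notag\\
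&\ge\int_0^1\max\{\alpha t,\beta\mu\}\,dt\ge\tfrac12\sqrt{\alpha^2+2\mu^2\beta^2}\,.
\end{align}
For the last step, the integral equals $\alpha/2+\beta^2\mu^2/(2\alpha)$ if $\beta\mu<\alpha$, and $\beta\mu$ otherwise. For $\theta\le\pi/4$ we have $\tan\frac\theta2\le\sqrt2-1<\sqrt2\mu$. Since $|\vec u+\vec v|^2+|\vec u-\vec v|^2=4$, the right side is at least $\sin\frac\theta2$.

\section{Explicit Leggett Models}
\label{app:models}

Let $Q(x)$ be the outcome distribution of $\varrho$, with the settings suppressed. Let $\vec r_i$ be the Bloch vector of qubit $i$, and let $U=2^{-N}$ be the uniform distribution. We must reproduce $VQ+(1-V)U$. By convexity, a model for one $V$ gives models for all smaller $V$. Areas on the sphere are normalized to total 1, so the band $|\vec u\cdot\vec n|\le c$ has area $c$.

\subsection{Any state with $m$ settings}

Put $V=1/(2m+1)$. Let $\Omega_i$ be the set of unit vectors with $|\vec u\cdot\vec n|\le1-2V$ for every setting $\vec n$ of party $i$. It is compact, symmetric under $\vec u\to-\vec u$, and has area at least $1-2mV=V$. It therefore lies in no band $|\vec u\cdot\vec e|\le c$ with $c<V$, so its convex hull contains the ball of radius $V$.

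We can thus draw the $\vec u_i\in\Omega_i$ independently, with means $V\vec r_i$. Set
\begin{align}
\cP_\lambda(x)=VQ(x)+(1-V)\prod_{i=1}^N\frac12\Big[1+x_i\frac{(\vec u_i-V\vec r_i)\cdot\vec n_i}{1-V}\Big].
\end{align}
Each factor is nonnegative by the definition of $\Omega_i$. The distribution is no-signaling, obeys Malus' law, and averages to $VQ+(1-V)U$. This proves the lower bound in Eq.~\eqref{eq:mainB}.

\subsection{Any state with all settings}

We use the following rule. Let $R_t$, $0\le t\le1$, be no-signaling distributions with unbiased single-party outcomes. Given the $\vec u_i$, draw a common uniform $t\in[0,1]$, draw $y$ from $R_t$, and output
\begin{align}
x_i=\begin{cases}\mathrm{sgn}(\vec u_i\cdot\vec n_i),&|\vec u_i\cdot\vec n_i|>t,\\ y_i,&\text{otherwise.}\end{cases}
\label{eq:rule}
\end{align}
This processing is local, so the result is no-signaling. It obeys Malus' law because $y_i$ is unbiased.

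Take the $\vec u_i$ independent and uniform. For a set $S$ of $k$ parties, write $x^S=\prod_{i\in S}x_i$. After averaging over the $\vec u_i$ at fixed $t$, each party independently keeps $y_i$ with probability $t$ and otherwise outputs a fair sign. Hence
\begin{align}
\langle x^S\rangle=\int_0^1t^k\,\langle y^S\rangle_{R_t}\,dt .
\label{eq:damp}
\end{align}
We will reproduce the quantum correlations for $t$ near 1, and correct the damping $t^k$ by a small perturbation of the noise at all other $t$.

Let $\Lambda(x)=2^{-N}\sum_ix_i\,\vec r_i\cdot\vec n_i$ be the one-party part of $Q$, so that $|\Lambda|\le NU$. Put $\epsilon=2^{-N/2}$ and
\begin{align}
\kappa_k=(k+1)\epsilon(1+\epsilon)^k-(1+\epsilon)^{k+1}+1 ,
\end{align}
for which $\kappa_0=0$ and $\kappa_1=\epsilon^2$. We choose $R_t=R^{>}$ for $t>1/(1+\epsilon)$ and $R_t=R^{<}$ otherwise, where
\begin{align}
R^{>}=\frac{Q-\Lambda+NU}{N+1},\qquad
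R^{<}(x)=U+\frac{2^{-N}}{N+1}\sum_{|S|\ge2}\kappa_{|S|}\,\langle x^S\rangle_Q\,x^S .
\end{align}
Both are normalized, no-signaling and unbiased, and $R^{>}\ge0$.

To show that $R^{<}\ge0$, write it as a convolution, with $xy$ the componentwise product:
\begin{align}
(N+1)\big[R^{<}(x)-U\big]=\sum_yG(y)\,Q(xy)-\epsilon^2\Lambda(x),\qquad G(y)=2^{-N}\sum_S\kappa_{|S|}\,y^S .
\label{eq:conv}
\end{align}
Suppose that $y$ has $w$ negative entries, and consider the polynomial
\begin{align}
\phi(\epsilon)=2^{-N}\sum_S(1+\epsilon)^{|S|+1}y^S=(1+\epsilon)\Big(1+\frac\epsilon2\Big)^{N-w}\Big(-\frac\epsilon2\Big)^w=\sum_l\phi_l\,\epsilon^l .
\end{align}
Then $G(y)=\epsilon\phi'(\epsilon)-\phi(\epsilon)+\phi(0)=\sum_{l\ge2}(l-1)\phi_l\epsilon^l$. This is nonnegative for $w=0$. For $w\ge1$, each $|\phi_l|$ is at most the corresponding coefficient of $\frac\epsilon2(1+\epsilon)(1+\frac\epsilon2)^{N-1}$. It follows that
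\begin{align}
|G(y)|\le\frac{\epsilon^2}4\Big(1+\frac\epsilon2\Big)^{N-2}(N+1+N\epsilon)\le\frac{(N+1)\epsilon^2}4\,\mathrm e^{N\epsilon/2}\le\frac{(N+1)\epsilon^2}2\,,
\end{align}
where we used $N2^{-N/2}<1.07$. Since $Q$ is a probability distribution and $|\Lambda|\le1/2$, Eq.~\eqref{eq:conv} gives $R^{<}\ge U-\epsilon^2=0$.

For $k\ge2$, Eq.~\eqref{eq:damp} now reads
\begin{align}
\langle x^S\rangle=\frac{1+(\kappa_k-1)(1+\epsilon)^{-k-1}}{(k+1)(N+1)}\,\langle x^S\rangle_Q=v\,\langle x^S\rangle_Q,\qquad v=\frac{\epsilon}{(1+\epsilon)(N+1)} .
\end{align}
Thus $U+v(Q-U-\Lambda)$ has a Leggett model. So has $U+\Lambda/N$, which is the distribution of the fully separable state $\frac1N\sum_i2^{-N}(\mathbb I+\vec r_i\cdot\vec\sigma^{(i)})$. Mixing the two in the ratio $1:Nv$ gives $VQ+(1-V)U$ with
\begin{align}
V=\frac v{1+Nv}=\frac1{(N+1)2^{N/2}+2N+1}\,.
\end{align}
This proves the lower bound in Eq.~\eqref{eq:mainA}.

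\subsection{GHZ states}

Let $\vec u$ be uniform on the cap of polar angle at most $\pi/6$, and let $\vec u_i=\pm\vec u$ with independent fair signs. Apply the rule \eqref{eq:rule} with $R_t=U[1+c(\mathcal X)\,y_1\cdots y_N]$. This is a no-signaling distribution for any function $c$ with $|c|\le1$. If any party discards its $y_i$, the output is uniform after averaging over the signs. The model therefore gives
\begin{align}
U\big[1+\omega(\mathcal X)\,c(\mathcal X)\,x_1\cdots x_N\big],\qquad\omega=\int_0^1\Pr\big[\max_i|\vec u\cdot\vec n_i|\le1-t\big]\,dt .
\end{align}

Put $t_0=1-\sqrt3/2$, and let $k$ be the number of parties with $|n_{i,z}|>1/2$. For $t<t_0$, the event $|\vec u\cdot\vec n_i|>1-t$ has probability at most $t/t_0$ for each of these parties, and it is impossible for the others. The union bound gives $\omega\ge t_0/(2k)$ for $k\ge1$, and $\omega\ge t_0$ for $k=0$.

The function in Eq.~\eqref{eq:Gamma} satisfies $|\Gamma|\le(\sqrt3/2)^k$, and $k(\sqrt3/2)^k<2.56$ for all $k$. Hence $|\Gamma|\le39\,\omega$, and we may take $c=\Gamma/(39\,\omega)$. The GHZ distribution is $Q_0+U\,\Gamma\,x_1\cdots x_N$, where $Q_0$ comes from the equal mixture of $|0\rangle^{\otimes N}$ and $|1\rangle^{\otimes N}$. Mixing our model with $Q_0$ in the ratio $39:1$ shows that $V_c(\mathrm{GHZ}_N)\ge1/40$.

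\section{Comparison with the Earlier Tripartite Value}
\label{app:compare}

Reference~\cite{Khan} considers $\cL_+=\sum_{k=1}^3|\beta_k|+2|\cos\frac\theta2|\le6$, where each $\beta_k$ is a sum of two correlation functions, and a companion inequality with $\sin\frac\theta2$. Its GHZ formulas correspond to $\sum_k|\beta_k|=2V(1+\cos\frac\theta2+\sin\frac\theta2)$ at the best phases. Maximizing over $\theta$ gives $2V+2\sqrt{V^2+(1+V)^2}$, which exceeds 6 for $V>2\sqrt6-4\approx0.899$.

We quote this number at face value, and none of our results uses that inequality. It is stated for settings at which the averaged $(N-1)$-party terms vanish. This condition alone is insufficient if the other parties change their settings within a pair. For example, let six distinct pairs $(\vec b,\vec c)$ of equatorial settings each accompany one setting $\vec a(\vec b,\vec c)$ of Alice. Take $\vec u_2=\vec u_3=\hat z$, take $\vec u_1$ uniform, and put $r=\vec u_1\cdot\vec a(\vec b,\vec c)$. Then
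\begin{align}
\cP_\lambda=\tfrac18\big[1+x_1\,\vec u_1\cdot\vec a+x_2x_3\,r+x_1x_2x_3\,(1-|\vec u_1\cdot\vec a-r|)\big]
\end{align}
is a Leggett model whose averaged two-party terms vanish, yet it has $\sum_k|\beta_k|=6$.

\end{document}
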